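\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\calS}{\ensuremath{\mathcal S}}
\newcommand{\E}{\mathbb{E}}

\title{\vspace{-0.7cm}Optimal star-factors for almost every minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the minimum degree which forces a spanning forest of stars, each with at least $\ell$ leaves, is $\ell^2-\ell+o(\ell)$. Consequently, for almost every $d$, the largest star size guaranteed by minimum degree $d$ is exactly the integer nearest to $\sqrt d$. The previous bound, due to Nenadov, was $\sqrt d-\tilde O(d^{1/4})$.
\end{abstract}

\section{Introduction}

For a family $\mathcal H$ of graphs, an \emph{$\mathcal H$-packing} in $G$ is a set of vertex-disjoint subgraphs of $G$, each isomorphic to a member of $\mathcal H$. It is an \emph{$\mathcal H$-factor} if it covers $V(G)$. When $\mathcal H$ consists of one graph, the minimum degree that forces a factor is typically linear in the number of vertices; see Hajnal and Szemer\'edi \cite{HS} and K\"uhn and Osthus \cite{KO}. For an infinite family, a constant minimum degree may be enough.

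We consider the family $\calS_\ell$ of stars with at least $\ell$ leaves. Let $\ell(d)$ be the largest $\ell$ such that every graph with minimum degree at least $d$ has an $\calS_\ell$-factor. Answering a question which arose from exact algorithms for graph labelling \cite{HKKKL}, Alon and Wormald \cite{AW} proved that $\ell(d)=\Omega((d/\log d)^{1/3})$. Nenadov \cite{N} then showed that
$$
\sqrt d-O\big(d^{1/4}\sqrt{\log d}\big)\le \ell(d)\le\lceil\sqrt d\rceil+1 .
$$
To determine $\ell(d)$ exactly, even an additive constant error is too much: the degree threshold for an $\calS_\ell$-factor has to be located to within $o(\ell)$. Our main result does this.

\begin{theorem}\label{thm:main}
Let $c=10^{-5}$. If $\ell$ is sufficiently large, then every graph with minimum degree at least $\ell^2-\ell+\ell^{1-c}$ contains an $\calS_\ell$-factor.
\end{theorem}

The value of $c$ is chosen for convenience. A sharpened form of the construction in \cite{N} shows that the term $-\ell$ is correct.

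\begin{theorem}\label{thm:lower}
For every $\ell\ge2$ there is a graph with minimum degree $\ell^2-\ell-1$ and no $\calS_\ell$-factor.
\end{theorem}

The following is immediate from the two theorems.

\begin{corollary}\label{cor}
Let $d$ be sufficiently large and let $k$ be the integer with $k^2-k\le d<k^2+k$. Then $\ell(d)=k$, unless $d<k^2-k+k^{1-c}$, in which case $\ell(d)\in\{k-1,k\}$. In particular, $\ell(d)\ge\lfloor\sqrt d\rfloor$ for all large $d$, and $\ell(d)$ is the integer nearest to $\sqrt d$ for all but $O(n^{1-c/2})$ values $d\le n$.
\end{corollary}

We expect that minimum degree $\ell^2-\ell$ already suffices for large $\ell$, which would remove the exceptional values. We have not been able to prove this. The $4$-cycle shows that it fails for $\ell=2$.

Several ingredients come from earlier work. Passing to an edge-minimal graph, sorting vertices by iterated deletion rules, and finding centres among the survivors with the Local Lemma all appear in \cite{AW}. Our last step extends the bipartite covering lemma \cite[Lemma 3.1]{N}. The new part is a way of giving back to a vertex the neighbours it loses along the way.

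Section \ref{sec:prelim} collects standard tools. We prove Theorem \ref{thm:main} in Section \ref{sec:main} and Theorem \ref{thm:lower} in Section \ref{sec:lower}. Asymptotic notation refers to $\ell\to\infty$, and we ignore rounding where it has no effect.

\section{Preliminaries}\label{sec:prelim}

We say that an event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability $e^{-\Omega(\log^2\ell)}$. The symmetric Lov\'asz Local Lemma (see \cite{AS}) gives the following.

\begin{lemma}\label{lem:lll}
Consider finitely many events defined by independent random variables. Suppose that each event depends on $\ell^{O(1)}$ variables, each variable affects $\ell^{O(1)}$ events, and each event holds w.v.h.p. Then, for large $\ell$, some outcome satisfies all of them.
\end{lemma}

By Chernoff's inequality, a sum $\Phi$ of independent random variables with values in $[0,b]$ satisfies, w.v.h.p.,
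\begin{equation}\label{eq:chernoff}
\tfrac12\E\Phi-b\log^2\ell\le\Phi\le2\E\Phi+b\log^2\ell .
\end{equation}
Once we shall need McDiarmid's inequality \cite{M}: if $\Phi$ is a function of independent variables, and changing the $i$-th one changes $\Phi$ by at most $c_i$, then $\Pr[\Phi\le\E\Phi-a]\le\exp(-2a^2/\sum_ic_i^2)$.

Finally, Hall's theorem has the following fractional form.

\begin{claim}\label{claim:hall}
Let $k$ be an integer. Suppose that the edges of a bipartite graph with classes $V_1,V_2$ have non-negative weights, with total at least $k$ at each vertex of $V_1$ and at most $1$ at each vertex of $V_2$. Then there are disjoint stars with $k$ leaves, one centred at each vertex of $V_1$.
\end{claim}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let us first see where $\ell^2-\ell$ comes from. Suppose that we only have to cover an independent set $U$, whose vertices have $\ell(\ell-1)$ neighbours each in a set $Y$. As long as some $y\in Y$ has $\ell$ uncovered neighbours, make it a centre and give it these neighbours. Afterwards, each uncovered vertex can claim a $1/(\ell-1)$ fraction of each of its neighbours. By Claim \ref{claim:hall}, all uncovered vertices can be made centres. This is the argument of \cite[Lemma 3.1]{N}.

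In general, the vertices which become centres at the end will have lost neighbours to other stars. We can afford to lose only $o(\ell)$, whereas the natural losses are of order $\ell$ or more. We deal with this in two ways. If a vertex loses neighbours in $Y$ to a random choice of leaves, then it has many similar neighbours which are still free. By creating a few extra stars, we arrange that these neighbours have noticeably fewer than $\ell-1$ claimants, so that each claimant can take more (Lemma \ref{lem:comp}). Losses inside $U$ are handled by a sorting procedure. It ensures that every vertex is dominated in advance, or loses little, or is entitled to a larger fraction of some of its neighbours.

Throughout, we put
$$
q=\ell^{c},\qquad t=\ell/q,\qquad d=\ell^2-\ell+t,\qquad r=\ell/q^2,\qquad \Delta=\ell q^{100}=\ell^{1.001}.
$$
Since $r=o(t)$, the loss of $O(r)$ neighbours is harmless. Let $G$ be a graph with minimum degree at least $d$.

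The first lemma reduces the problem to a graph $H$ of bounded degree. We write $N(v,A)$ for the set of $H$-neighbours of $v$ in $A$, and $\deg(v,A)$ for its size. For a function $\xi$ on $Y$, let $\xi(A)=\sum_{y\in A}\xi(y)$ and $\xi[v]=\xi(N(v,Y))$.

\begin{lemma}\label{lem:reduce}
There are an $\calS_\ell$-packing $M$ in $G$, disjoint sets $U,Y,R\subseteq V(G)\setminus V(M)$, a subgraph $H\subseteq G$ on $U\cup Y\cup R$ with maximum degree at most $\ell^3$, and a function $\lambda\colon Y\to[0,5\ell/\Delta]$ such that the following holds.
\begin{enumerate}[(a)]
\item Every vertex outside $U$ is a centre of $M$ or is adjacent in $G$ to one.
\item $\deg(v,U)\le\Delta$ for all $v\in U\cup Y$.
\item $\deg(v,Y)\le d$ and $\deg(v,U\cup Y)\ge d-2\lambda[v]-O(r)$ for all $v\in U$.
\item $\lambda[v]=O(\ell q^3)$ for all $v\in U\cup R$, and $\deg(y,R)\ge r/3$ whenever $\lambda(y)>0$.
\end{enumerate}
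\end{lemma}

\begin{proof}
By deleting edges, we may assume that every edge of $G$ has an end of degree exactly $d$. For each $v$, fix a set $\Gamma(v)$ of $d$ neighbours. Let $k_j=\max\{\ell^2q^{2-3j},\Delta\}$. We perform rounds $j=0,1,\dots$ and stop after the first round with $k_j=\Delta$, so there are $O(1)$ rounds. Each round chooses some centres and \emph{discards} some dominated vertices. Put $U_{-1}=V(G)$.

In round $j$, choose a set $C_j$ of undiscarded vertices which maximises
$$
|N_G[C_j]\cap U_{j-1}|-k_j|C_j|,
$$
where $N_G[\cdot]$ is the closed neighbourhood. These are the new centres. Let $U_j=U_{j-1}\setminus N_G[C_j]$. Adding a vertex to $C_j$ does not increase the maximum, so
\begin{equation}\label{eq:kj}
\text{every vertex not discarded before round $j$ has at most $k_j$ neighbours in $U_j$.}
\end{equation}
Deleting a vertex does not increase it either. Hence each $u\in C_j$ has a set $P(u)$ of $k_j/2$ neighbours in $U_{j-1}\setminus N_G[C_j\setminus\{u\}]$. These sets are disjoint. Let $P_j$ be their union, and put $\lambda(y)=5\ell/k_j$ for $y\in P_j$. For $v\in U_{j-1}$ we have
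\begin{equation}\label{eq:lam}
\lambda(\Gamma(v)\cap P_j)\le 5\ell d/k_0=O(r)\ \text{ if } j=0,\qquad \lambda(\Gamma(v)\cap P_j)\le5\ell q^3\ \text{ if } j\ge1,
\end{equation}
where the second bound uses \eqref{eq:kj} for round $j-1$.

Each $y\in P(u)$ becomes a leaf of $u$ with probability $\lambda(y)$. If $j\ge1$, then in addition each undiscarded vertex outside $U_j$ which is not a centre is put into a set $R_j$ with probability $1/(\ell q^2)$. The two outcomes are mutually exclusive, and different vertices act independently. The new leaves and the vertices of $R_j$ are discarded. We require that
\begin{itemize}
\item every $u\in C_j$ receives at least $\ell$ leaves;
\item for $v\in U_{j-1}$, the round discards at most $2\lambda(\Gamma(v)\cap P_j)+O(r)$ vertices of $\Gamma(v)$;
\item if $j\ge1$, then $|\Gamma(y)\cap R_j|\ge r/3$ for every $y\in P_j$.
\end{itemize}
Each requirement holds w.v.h.p.\ by \eqref{eq:chernoff}. For the last one, note that $\Gamma(y)$ contains at most one centre, at most $k_1=o(d)$ vertices of $U_j$, and $O(\ell q^3)$ vertices discarded earlier. For $j\ge1$, the choice made by a vertex affects $O(k_{j-1})$ requirements, by \eqref{eq:kj}. For $j=0$, the centres have degree greater than $d$, so the vertices of $P_0$ have degree $d$ and affect $O(d)$ requirements. Thus Lemma \ref{lem:lll} applies.

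Let $M$ consist of the stars obtained, let $U$ be the last $U_j$, and let $R=\bigcup R_j$. Let $Y$ consist of the undiscarded vertices outside $U$ which are not centres. Set $\lambda=0$ outside $\bigcup_{j\ge1}P_j$. In $H$, join each $v\in U$ to $\Gamma(v)\cap(U\cup Y)$, and join each $y\in Y\cap P_j$ with $j\ge1$ to $\Gamma(y)\cap R_j$.

The degree bound and (a), (b), (d) follow from \eqref{eq:kj}, \eqref{eq:lam} and the requirements. For (c), let $v\in U$. Then $\Gamma(v)$ contains no centre, and it contains at most $2\lambda(\Gamma(v))+O(r)=O(\ell q^3)$ discarded vertices. These have total weight $O(\ell q^3\cdot\ell/\Delta)=o(r)$, so $\lambda(\Gamma(v))\le\lambda[v]+o(r)$.
\end{proof}

From now on we work in $H$, and enlarge $M$ only by stars of $H$. A vertex is \emph{used} if it belongs to $M$. Used vertices are deleted from $Y$. A vertex of $U$ is \emph{live} if it is neither a centre nor adjacent to one. Thus live vertices are unused, and a vertex which stays live loses no neighbour when a new centre is chosen.

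The next lemma is the final step of the proof. One should think of $x(v,y)$ as the share of $y$ claimed by $v$, where the standard share is $1$.

\begin{lemma}\label{lem:finish}
Let $B$ be a set of live vertices. Suppose that numbers $x(v,y)\ge0$ are given for all live $v$ and all unused neighbours $y\in U\cup Y$ of $v$, such that
\begin{enumerate}[(i)]
\item $\sum_yx(v,y)\ge d-t/2$ for every live $v$;
\item $\sum_{v\in C}x(v,y)\le\ell-1+t/(2\ell)$ for every $y$ and every set $C$ of at most $\ell-1$ live neighbours of $y$;
\item if $y\in U$ and $x(v,y)>0$, then $v\in B$ and $y\notin B$.
\end{enumerate}
Then $G$ has an $\calS_\ell$-factor.
\end{lemma}

\begin{proof}
Let $C$ consist of the live vertices of $B$, together with a maximal independent set among the live vertices outside $B$ which have no live neighbour in $B$. If some unused vertex has at least $\ell$ neighbours in $C$, add to $M$ a star centred at it with $\ell$ leaves in $C$, recompute $C$, and repeat. The number of live vertices decreases, so the process stops. Every live vertex then lies in $C$ or has a neighbour in $C$.

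Let $v$ belong to the final set $C$ and let $x(v,y)>0$. As $v$ is live, $y$ is not a centre. Moreover, $y$ has never been in $C$. This is clear if $y\in Y$. If $y\in U$, then $y\notin B$ and $y$ has always had the live neighbour $v\in B$. So $y$ is unused and lies outside $C$, and it has at most $\ell-1$ neighbours in $C$.

Since $d-t/2=\ell(\ell-1+t/(2\ell))$, Claim \ref{claim:hall} applies to the weights $x(v,y)/(\ell-1+t/(2\ell))$. It gives each vertex of $C$ its own $\ell$ unused leaves. Every vertex of $G$ which is still uncovered is adjacent to a centre, and we attach it to one.
\end{proof}

We shall adjust shares as follows. Let $y\in Y$ and $B\subseteq U$ satisfy $\deg(y,B)\le\ell-1$. A \emph{transfer at $y$ in favour of $B$, at price $\rho\ge0$,} increases $x(v,y)$ by
$$
\rho\,(\ell-1-\deg(y,B))/\ell
$$
for each $v\in N(y,B)$, and decreases it by $\rho$ for all other $v\in N(y,U)$. For $C\subseteq N(y,U)$ with $|C|\le\ell-1$, it increases $\sum_{v\in C}x(v,y)$ by at most
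\begin{equation}\label{eq:transfer}
\rho\,(\ell-1-\deg(y,B))-\rho\,|C\setminus B|\le\rho\,(\ell-1-|C|).
\end{equation}
Therefore, if we start from shares equal to $1$ and the prices at $y$ add up to at most $1$, then the shares stay non-negative and $\sum_{v\in C}x(v,y)\le\ell-1$.

The following lemma creates room for transfers. Its set $Z$ supplies extra leaves, which allow a vertex with slightly fewer than $\ell$ live neighbours to become a centre.

\begin{lemma}\label{lem:comp}
Let $B$ be a set of live vertices with $\deg(y,B)\le\ell-1$ for all $y\in Y$, and let $Z$ be a set of unused vertices disjoint from $B\cup Y$. Let $\xi\colon Y\to[0,1]$ and $\pi=q\xi/r$. Let $K\le\ell$ and $m\ge q^7$ satisfy $\kappa:=K/m^5\ge1$, and write $h(y,y')=\min\{|N(y,B)\cap N(y',B)|,K\}$. Suppose that
\begin{enumerate}[(i)]
\item $\pi[v]\le q^7$ for all $v\in B\cup Z$;
\item $\deg(y,Z)\ge3q^7K$ whenever $\xi(y)>0$;
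\item $\sum_{y'\in Y}\pi(y')h(y,y')\le mK$ for all $y\in Y$.
\end{enumerate}
Then we can add to $M$ stars from $\calS_\ell$, with centres in $Y$ and leaves in $B\cup Z$, and choose transfers of total price at most $12\ell\xi(y)/\kappa$ at each $y$, with the following property. The transfers increase the total share of every $v\in B$ which remains live by at least $3\xi[v]-12r$.
\end{lemma}

\begin{proof}
Let $F=\{y\in Y:\deg(y,B)\ge\ell-K/2\}$, and let $B_1=\{v\in B:\xi(N(v,F))\ge r\}$. For a given $v\in B_1$, let $\mu$ be the probability distribution on $N(v,F)$ proportional to $\xi$. Note that $\pi\ge q\mu$. For $b\in B$ and $y\in F$, put
$$
p(b)=\mu(N(b,F)),\qquad \omega(y)=\sum_{b\in N(y,B)}p(b),\qquad \bar\omega(y)=\min\{\omega(y),\kappa\}.
$$
Thus $\omega(y)$ is the expected number of common neighbours in $B$ of $y$ and a $\mu$-random vertex. Let
$$
Q=\{y\in F:\omega(y)>\kappa\},\qquad\Sigma=\sum_{y\in F}\pi(y)\bar\omega(y).
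$$
All of these depend on $v$. We say that $v$ has \emph{type 1} if $\Sigma\ge K/20$, \emph{type 2} if $\Sigma<K/20$ and $\mu(Q)\ge1/2$, and \emph{type 3} otherwise.

Choose $F_1\subseteq F$ by including each $y$ independently with probability $\pi(y)$. We require that
\begin{enumerate}[(1)]
\item $\deg(v,F_1)\le3q^7$ for all $v\in B\cup Z$;
\item $\sum_{y'\in F_1}h(y,y')\le3mK$ for all $y\in F$;
\item if $v$ has type 1, then $\Sigma_1:=\bar\omega(F_1)\ge K/50$;
\item if $v$ has type 2, then for some $y\in F_1\cap Q$, at most $K/2$ vertices of $N(y,B)$ have a neighbour in $F_1\setminus Q$.
\end{enumerate}
Each instance of (1)--(3) holds w.v.h.p.\ by \eqref{eq:chernoff}. For (4), expose $F_1\setminus Q$ first. W.v.h.p.\ $\omega(F_1\setminus Q)\le2\Sigma+\kappa\log^2\ell\le K/8$. By Markov's inequality, the vertices $y\in Q$ with the property in (4) then have $\mu$-measure at least $1/4$. Their $\pi$-weight is at least $q/4$, so w.v.h.p.\ one of them lies in $F_1$. Each event is determined within bounded distance in $H$, so Lemma \ref{lem:lll} gives a suitable $F_1$. By (ii), (1) and Claim \ref{claim:hall}, we can reserve for each $y\in F_1$ its own $K$ neighbours in $Z$.

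Next, choose $F_2\subseteq F_1$ by including each vertex independently with probability $1/(12m)$. For $v$ of type 1, consider
$$
\Phi=\sum_{y\in F_2}\bar\omega(y)\Big(1-\frac2K\sum_{y'\in F_2\setminus\{y\}}h(y,y')\Big).
$$
By (2), $\E\Phi\ge\Sigma_1/(24m)$. The choice for $y$ changes $\Phi$ by at most
$$
c_y=\bar\omega(y)+\frac2K\sum_{y'\in F_1}(\bar\omega(y)+\bar\omega(y'))h(y,y').
$$
Again by (2), $c_y\le13m\kappa$ and $\sum_yc_y\le13m\Sigma_1$. By McDiarmid's inequality, $\Phi\ge\Sigma_1/(48m)$ fails with probability $\exp(-\Omega(\Sigma_1/(m^4\kappa)))=e^{-\Omega(m)}$. By Lemma \ref{lem:lll}, we may assume that it holds for all $v$ of type 1.

Now go through $F_1$, taking the vertices of $F_2$ first. If the current vertex $y$ has at least $\ell-K$ live neighbours in $B$, make it a centre, with these neighbours and its $K$ reserved vertices as leaves. Let $B'$ be the set of vertices of $B$ which are live at the end. We claim that, for $v\in B_1$ and $y$ distributed according to $\mu$,
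\begin{align}
\E\big[\ell-1-\deg(y,B')\big]&\ge\kappa&&\text{if $v$ has type 1 or 2,}\label{eq:12}\\
\E\big[\ell-1-\deg(y,B_1)\big]&\ge\ell/3&&\text{if $v$ has type 3.}\label{eq:3}
\end{align}
The left side of \eqref{eq:12} is at least $p(B\setminus B')$.

Let $v$ have type 1. If $y\in F_2$ contributes a positive term to $\Phi$, then fewer than $K/2$ vertices of $N(y,B)$ have another neighbour in $F_2$, so $y$ becomes a centre. Using (1), we get $p(B\setminus B')\ge\Phi/(3q^7)\ge\kappa$.

Let $v$ have type 2. Some vertex of $Q$ becomes a centre, since otherwise the vertex given by (4) would have at least $\ell-K$ live neighbours in $B$ at its turn. Hence $p(B\setminus B')>\kappa$.

Let $v$ have type 3, and call $b\in B$ \emph{rare} if $p(b)\le4\kappa/\ell$. Rare vertices contribute at most $4\bar\omega(y)$ to $\omega(y)$, for every $y\in F$. Since $\pi(N(b,F))\ge q$ for $b\in B_1$,
$$
q\sum_{b\in B_1\text{ rare}}p(b)\le\sum_{y\in F}\pi(y)\cdot4\bar\omega(y)=4\Sigma\le\ell .
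$$
So a $\mu$-random vertex has on average at most $\ell/q$ rare neighbours in $B_1$. With probability at least $1/2$ it lies outside $Q$, and then it has fewer than $\ell/4$ neighbours in $B$ which are not rare. This proves \eqref{eq:3}.

At each $y\in Y$, make a transfer in favour of $B'$ at price $3\ell\xi(y)/\kappa$. At each $y\in F$, make another in favour of $B_1$ at price $9\xi(y)$. Let $v\in B'$. At each neighbour $y\notin F$ it gains at least $3\xi(y)$, because $K/2-1\ge\kappa$. If $v\in B_1$, then it pays nothing, and it gains at least $3\xi(N(v,F))$ on $F$ by \eqref{eq:12} or \eqref{eq:3}. If $v\notin B_1$, then $\xi(N(v,F))<r$ and it pays at most $9r$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:reduce}. Every $v\in U$ has $d-O(\Delta)$ neighbours in $Y$. Put
$$
s_0=\ell^{0.3},\qquad\theta=\ell^{0.31},\qquad s_1=\ell^{0.33},\qquad s_2=\ell^{0.998},\qquad\gamma=\ell^{-0.002}.
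$$

\medskip\noindent
\textbf{Phase I: sorting $U$.} We maintain sets $I,J,T$ of live vertices, starting with $I=J=U$ and $T=\emptyset$. Let $W$ be the set of live vertices outside $I\cup J\cup T$, and let $n(y)=\deg(y,I\cup J\cup T)$. Apply the following rules in any order for as long as possible.
\begin{enumerate}[(R1)]
\item If $a\in J$ has at most $\theta$ neighbours in $I$, delete it from $J$. For each of these neighbours $w$, record $a$ in a set $A(w)$, which is initially empty.
\item If $v\in J$ has $d/3$ neighbours $y\in Y$ with $\deg(y,J)\le s_0$, move it from $J$ to $T$.
\item If $w\in I$ has at most $r$ neighbours in $J$, delete it from $I$.
\item If $w\in I$ has $d/3$ neighbours $y\in Y$ with $\deg(y,I)\le s_2$, delete it from $I$.
\item If $y\in Y$ satisfies $\deg(y,W)+\gamma n(y)\ge\ell+\ell^{0.32}$, make $y$ a centre. Record $Q'_y=N(y,W)$ and $Q''_y=N(y,I\cup J\cup T)$, and delete these vertices from $W,I,J,T$. The leaves of $y$ will be chosen in Phase III.
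\end{enumerate}
In (R2) and (R4), we call the $d/3$ vertices $y$ the \emph{witnesses} of the vertex concerned. Since $I$ and $J$ only shrink, each $y$ is an (R2)-witness for at most $s_0$ vertices and an (R4)-witness for at most $s_2$ vertices. Each $a$ lies in at most $\theta$ of the sets $A(w)$.

From now on, $I,J,T,W$ and $n(y)$ have their final values. Every vertex of $I$ has more than $r$ neighbours in $J$, and every vertex of $J$ has more than $\theta$ neighbours in $I$. Each $u\in I$ has a set $E_I(u)$ of $d/2$ neighbours $y\in Y$ with $\deg(y,I)>s_2$. Each $u\in J$ has a set $E_J(u)$ of $d/2$ neighbours $y\in Y$ with $\deg(y,J)>s_0$. Call $y\in Y$ \emph{big} if $n(y)>s_1$, and \emph{small} otherwise. As (R5) does not apply,
\begin{equation}\label{eq:sigma}
\sigma(y):=\ell-1-\deg(y,W)\ge\gamma n(y)/2\qquad\text{for every big }y.
\end{equation}

\medskip\noindent
\textbf{Phase II: dominating $I\cup J$.} Choose $D_I\subseteq I$ and $D_J\subseteq J$ by including vertices independently, with probabilities $q/\theta$ and $q/r$ respectively. The vertices of $D=D_I\cup D_J$ become centres. For $y\in Y$ let
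$$
\nu(y)=\frac{6\ell}{d}\Big(|\{u\in D_I:y\in E_I(u)\}|+|\{u\in D_J:y\in E_J(u)\}|\Big).
$$
Write $\nu=\nu_b+\nu_s$, where $\nu_b$ is supported on big vertices and $\nu_s$ on small ones. Only $D_J$ contributes to $\nu_s$, and each of its members contributes total weight at most $3\ell$. Also, $\E\nu_s[v]\le6s_1q^3$ for $v\in U$. With $K_0=\ell^{0.299}$, we require the following for all $y\in Y$ and $w\in U$.
\begin{enumerate}[(P1)]
\item Every vertex of $I\cup J$ has a neighbour in $D$.
\item $\nu(y)\le\ell^{-0.308}$, and $\nu(y)\le\ell^{-0.998}$ if $\deg(y,I)\le s_2$.
\item If $\deg(y,J)>s_0$, then $\deg(y,J\setminus D)\ge s_0/3$.
\item $\nu_s[w]\le\ell q$.
\item $\sum_{y'\in Y}\nu_s(y')\min\{|N(y,U)\cap N(y',U)|,K_0\}\le\ell^{1.332}$.
\item $\sum_{v\in N(w,T)}\nu_s[v]\le\ell^{1.332}$.
\item $\sum_{v\in N(y,U)}\sum_{a\in A(v)}\nu_s[a]\le\ell^{2.333}$.
\end{enumerate}
Each of these holds w.v.h.p.\ by \eqref{eq:chernoff}. For (P2), we use $\deg(y,D_I)=O(\Delta q/\theta)$ and $\deg(y,D_J)=O(\Delta q/r)$. The sums in (P5) and (P6) have mean at most $6\Delta s_1q^3$, and the sum in (P7) has mean at most $6\Delta^2s_1q^3$. One member of $D_J$ contributes at most $3\ell K_0$, $3\ell s_1$ and $3\ell\Delta\theta$ to them, respectively. Lemma \ref{lem:lll} gives a choice satisfying all requirements. By (P1), all live vertices now lie in $W\cup T$.

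Let $X=\{v\in U:\nu_s[v]>\ell^{0.7}\}$, and call $w$ \emph{unlucky} if $|A(w)\cap X|\ge r/2$. By (P6) and (P7),
\begin{equation}\label{eq:X}
\deg(w,T\cap X)\le r\ \text{ for all }w\in U,\quad\text{and each $y\in Y$ has at most $s_2$ unlucky neighbours.}
\end{equation}

\medskip\noindent
\textbf{Phase III: choosing leaves.} Each vertex makes an independent choice among the following mutually exclusive options, or does nothing.
\begin{itemize}
\item A vertex $y\in Y$ becomes a leaf of $u$ with probability $6\ell/d$ for each occurrence of $u$ in the definition of $\nu(y)$. Let $\Lambda$ be the set of these leaves.
\item A vertex outside $X$ which was deleted by (R1) joins a set $S$ with probability $\ell^{-0.685}$.
\item A vertex of some $Q''_y$ is \emph{lent} to $y$ with probability $2\gamma$.
\end{itemize}
By \eqref{eq:chernoff} and Lemma \ref{lem:lll}, we can ensure all of the following.
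\begin{enumerate}[(L1)]
\item Every $u\in D$ receives at least $\ell$ leaves.
\item At least $\gamma|Q''_y|-\log^2\ell$ vertices are lent to each centre $y$ from (R5), and every vertex of $U$ has at most $r$ lent neighbours.
\item Every vertex has at most $3\ell^{0.316}$ neighbours in $S$. If $|A(w)\setminus X|\ge r/2$, then $|A(w)\cap S|\ge\ell^{0.314}$.
\item For $v\in U$ we have $\deg(v,\Lambda)\le2\nu[v]+\log^2\ell=o(d)$, and $\xi(N(v,\Lambda))\le\xi[v]/3+\log^2\ell$ for each $\xi\in\{\lambda,\nu_b,\nu_s\}$.
\end{enumerate}
Give each centre $y$ from (R5) the leaves $Q'_y\setminus S$ and the vertices lent to it. By (R5), (L2) and (L3), it gets at least $\ell$ leaves. Thus $M$ is again an $\calS_\ell$-packing, and $\Lambda$ is deleted from $Y$. By Lemma \ref{lem:reduce}(c) and (L4), with all weights computed on the new $Y$, every live $v$ satisfies
\begin{equation}\label{eq:deg}
\deg(v,Y)\ge d-\deg(v,U)-3\lambda[v]-3\nu_b[v]-3\nu_s[v]-O(r).
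\end{equation}

\medskip\noindent
\textbf{Phase IV: transfers.} Let $B_0=(W\setminus S)\cup(T\cap X)$, and let $B$ always denote the set of currently live vertices of $B_0$. While some $y\in Y$ has $\ell$ neighbours in $B$, make it a centre with these leaves. Then apply Lemma \ref{lem:comp} twice.

First take $\xi=\lambda$, $Z=R$, $K=\ell/q^{10}$ and $m=q^{17}$, so that $\kappa=\ell/q^{95}$. By Lemma \ref{lem:reduce}(d), we have $\pi[v]=O(q^6)$ on $U\cup R$ and (ii) holds. The sum in (iii) is at most $\sum_{b\in N(y,B)}\pi[b]=O(\ell q^6)\le mK$. The price at each $y$ is $O(q^{-5})$.

Next take $\xi=\nu_s$, $Z=J\setminus D$, $K=K_0$ and $m=\ell^{0.035}$, so that $\kappa=\ell^{0.124}$. The vertices of $Z$ are unused. Conditions (i), (ii) and (iii) follow from (P4), (P3) and (P5), respectively. By (P2), the price at each $y$ is $O(\ell^{-0.122})$.

Finally, at each big $y$ make a transfer in favour of $W$ at price $3\ell\nu(y)/\sigma(y)$. It gives $3\nu(y)$ to each vertex of $N(y,W)$. By \eqref{eq:sigma} and (P2), the price is at most $6\ell^{-0.304}$ if $\deg(y,I)>s_2$, and at most $6\ell^{-0.326}$ otherwise.

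\medskip\noindent
\textbf{Phase V: shares.} For live $v$ and $y\in N(v,Y)$, start with $x(v,y)=1$ and apply all the transfers. Then add the following \emph{bonuses}:
\begin{itemize}
\item $t/(8\ell s_0)$ if $y$ is an (R2)-witness of $v$;
\item $t/(8\ell s_2)$ if $y$ is an (R4)-witness of $v$;
\item $t/(8\ell s_2)$ if $v$ is unlucky;
\item $t/(8\ell s_1)$ if $v\in S$.
\end{itemize}
By Phase I, \eqref{eq:X} and (L3), the bonuses at each $y$ add up to at most $t/(2\ell)$. The prices at $y$ add up to $o(1)$. So, by \eqref{eq:transfer}, these shares are non-negative and satisfy condition (ii) of Lemma \ref{lem:finish}. A live vertex has lost only $o(d)$ of its witnesses, by (L4), so each kind of bonus which it receives comes from $\Omega(d)$ neighbours.

We show that every live $v$ has total share at least $d-O(r)\ge d-t/2$, assigning shares in $U$ where necessary. We compare \eqref{eq:deg} with the effect of the transfers. If $v\in B$, the first two groups of transfers cancel the terms with $\lambda$ and $\nu_s$, up to $O(r)$. If $v\notin B$, then $v\notin X$, and these terms and transfers together cost $v$ at most
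$$
O(q^{95}\lambda[v])+O(\ell^{0.876}\nu_s[v])=O(\ell^{1.576}).
$$
If $v\in W$, the last group of transfers cancels the term with $\nu_b$. If $v\in T$, this term and these transfers together cost $O(d\ell^{-0.304})=O(\ell^{1.696})$. Recall also that $\deg(v,U)\le\Delta$.

If $v\in T$, then its bonuses total $\Omega(\ell^{1.7}/q)$, which exceeds all of these costs. If $v\in W\cap S$, then its bonuses total $\Omega(\ell^{1.67}/q)$, which exceeds $\Delta+O(\ell^{1.576})$.

It remains to consider $v\in W\setminus S$. Here $v\in B$, and its shares in $Y$, without bonuses, total at least $d-\deg(v,U)-O(r)$. If $v$ is unlucky or left $I$ by (R4), then its bonuses total $\Omega(\ell^{1.002}/q)>\Delta$. So suppose that $v$ left $I$ by (R3) and is not unlucky. As $v$ is live, none of its neighbours is a centre.

Suppose that $|A(v)|\ge r$. Then $|A(v)\cap S|\ge\ell^{0.314}$ by (L3). The vertices of $S$ lie outside $B_0\cup J$ and have never been used as leaves. Put $x(v,a)=(\ell-1)/\theta$ for each $a\in A(v)\cap S$. This gives $v$ an additional $\Omega(\ell^{1.004})>\Delta$.

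Suppose that $|A(v)|<r$. When $v$ left $I$, all but at most $2r$ of its neighbours in $U$ had already left $J$ by (R2) or (R5). Each such neighbour $u$ lies in $T$ or in some $Q''_y$, and it is not in $S$. Unless $u$ is lent or belongs to $T\cap X$, it is unused and lies outside $B_0$, and we put $x(v,u)=1$. By (L2) and \eqref{eq:X}, this gives $v$ an additional $\deg(v,U)-4r$ or more.

All other shares in $U$ are zero. Condition (iii) of Lemma \ref{lem:finish} holds by construction. Condition (ii) holds at vertices of $S$ because each of them lies in at most $\theta$ sets $A(v)$. It holds at the other vertices of $U$ because their shares are at most $1$. Hence $G$ has an $\calS_\ell$-factor.
\end{proof}

\section{The lower-bound construction}\label{sec:lower}

The graph below has the same three layers as the example in \cite{N}. We choose the degrees between the first two layers so that nothing is lost in the count.

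\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $d=\ell^2-\ell-1$. Take $d+1$ disjoint complete bipartite graphs with classes $A_i$ and $B_i$, where $|A_i|=\ell-1$ and $|B_i|=d$. Add a set $C$ of $d$ vertices and join it completely to every $B_i$. The resulting graph has minimum degree $d$.

Suppose that it has an $\calS_\ell$-factor. A star centred in $B_i$ has at most $\ell-1$ leaves in $A_i$, so it has a leaf in $C$. There are therefore at most $d$ such stars, and some $B_i$ contains no centre. All $\ell-1$ vertices of $A_i$ must then be centres. Together they need $\ell(\ell-1)>|B_i|$ leaves in $B_i$, a contradiction.
\end{proof}

\end{document}
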